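\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\App}{\mathrm{App}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fun}{\mathbf{fun}}
\newcommand{\enc}{\mathbf{enc}}
\newcommand{\dec}{\mathbf{dec}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gf}{\mathfrak{f}}
\newcommand{\ol}{\overline}

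\begin{document}
\title{A Short Proof of the Independence of Premise Rule\\
for Finite Types in Intuitionistic Set Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of Frittaion, Nemoto and Rathjen, the set theories $\CZF$ and $\IZF$ and many of
their extensions admit independence of premise rules for the finite types over
$\mathbb N$, and have the existence property for these types. We give a shorter proof for
the same theories. It still uses realizability with truth, but it omits the central step
of the earlier proofs, the representation of the finite types inside the realizability
universe. Instead we consider the formula ``$x$ is not not equal to some object of type
$\sigma$''. This formula satisfies a simple recursion on $\sigma$, provably in $\CZF$, and
soundness turns the recursion into programs that pass between an object and the realizers
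of the formula.
\\[1ex]
MSC 03F50 03F55 03E70
\end{abstract}

\section{Introduction}

Independence of premise is the classically valid schema
\[
 (\neg\varphi\to\exists y^{\sigma}\psi(y))\to\exists y^{\sigma}(\neg\varphi\to\psi(y)),
\]
where $\sigma$ is a finite type and $y$ is not free in $\varphi$. Intuitionistic
arithmetic in finite types does not prove this schema, but it admits the corresponding
rule, and its existential theorems have explicit witnesses. Both facts come from modified
realizability with truth (see \cite{troelstra}).

Nemoto and Rathjen \cite{NR} formulated analogues for set theory. Their hypothesis is that
the theory is sound for its own realizability with truth. We call such a theory
\emph{self-validating} (Definition \ref{sv}). Examples are Constructive and Intuitionistic
Zermelo--Fraenkel Set Theory, $\CZF$ and $\IZF$, with or without Markov's principle, the
Regular Extension Axiom and the usual constructive choice principles. The following
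statement combines Theorems 1.3 and 7.9 of \cite{NR}. In it $F_\sigma$ is the set of all
objects of type $\sigma$, and all free variables are displayed.

\begin{theorem}\label{main}
Let $\T$ be a self-validating extension of $\CZF$ and let $\sigma$ be a finite type.
\begin{itemize}
\item[(i)] If $\T\vdash\forall\vec x\,[\neg\varphi(\vec x)\to
 \exists y\in F_\sigma\,\psi(\vec x,y)]$, then
 \[
  \T\vdash\exists y\,\forall\vec x\,[\neg\varphi(\vec x)\to y\in F_\sigma\land\psi(\vec x,y)],
 \]
 with a definable witness $y$. If also $\T\vdash\exists\vec x\,\neg\varphi(\vec x)$, then
 \[
  \T\vdash\exists y\in F_\sigma\,\forall\vec x\,[\neg\varphi(\vec x)\to\psi(\vec x,y)].
 \]
\item[(ii)] If $\T\vdash\forall\vec x\,[\forall z\,\theta(\vec x,z)\to
 \exists y\in F_\sigma\,\psi(\vec x,y)]$ and
 $\T\vdash\forall\vec x\,\forall z\,[\theta(\vec x,z)\lor\neg\theta(\vec x,z)]$, then
 \[
  \T\vdash\exists y\in F_\sigma\,\forall\vec x\,[\forall z\,\theta(\vec x,z)\to\psi(\vec x,y)].
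 \]
\item[(iii)] If $\T\vdash\exists y\in F_\sigma\,\psi(y)$, then there is a formula $\delta(y)$
 such that
 \[
  \T\vdash\exists! y\in F_\sigma\,[\psi(y)\land\delta(y)].
 \]
\end{itemize}
\end{theorem}

The bound in (iii) cannot be dropped, since the full existence property fails for $\IZF$
\cite{FS} and for $\CZF$ \cite{swan}.

The preprint \cite{NR} works with a countable algebra of realizers. At higher types its
argument needs an index in the algebra for every argument of a functional, which a
countable algebra cannot supply. The journal version, by Frittaion, Nemoto and Rathjen
\cite{FNR}, uses an algebra containing all objects of finite type, and it also obtains the
rule of choice. That proof is the closest to ours. More recently, Uftring \cite{uftring}
used the Friedman--Dragalin translation to obtain the independence of premise rule for
$\IZF$ and for $\CZF$ with Full Separation, answering a question from \cite{FNR}. That
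result covers neither $\CZF$ itself nor the definability statement (iii).

The proofs in \cite{NR} and \cite{FNR} construct names in the realizability universe for
ordered pairs, for functionals and for the sets $F_\sigma$. They then verify that the name
of $F_{\sigma\to\tau}$ is realized to be a function space. In \cite{NR} this takes Lemmas
7.1--7.7, which are most of the proof. We remove this step. Put
\[
 W_\sigma(x)\;:\equiv\;\exists y\,(y\in F_\sigma\land\neg\neg\,x=y).
\]
Under a negated hypothesis, $\CZF$ proves that $W_{\sigma\to\tau}$ can be expressed by
$W_\sigma$ and $W_\tau$ using only implication, unbounded universal quantifiers and one
negated formula (Lemma \ref{recursion}). Realizers ignore unbounded quantifiers, and true
negations are realized trivially. Hence a realizer of $W_{\sigma\to\tau}$ amounts to a
program taking realizers of $W_\sigma$ to realizers of $W_\tau$. A short induction then
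recovers an object from any realizer of $W_\sigma$ for it (Lemma \ref{coding}), and the
theorem follows. The only names we construct are the pairs $\langle x,\emptyset\rangle$,
and we never compute with the realizability clauses for $\in$, $=$ or the bounded
quantifiers.

The other ingredients are known. Realizability with truth for set theory is due to Rathjen
\cite{R05,R08}. Its soundness is the hypothesis of Theorem \ref{main}. Like \cite{NR} and
\cite{FNR}, we do not repeat the verification that the usual theories satisfy this
hypothesis, in which finite types play no part. The idea of putting all functionals into
the algebra comes from \cite{FNR}, and Proposition \ref{algebra} takes the place of the
reflexive algebras introduced there. We prove it in full, using an infinitary rule modelled
on Kleene's scheme S8 \cite{kleene} and Aczel's idea of settling for a fixed point that need
not be least \cite{aczel}. The stability of equality at finite types is familiar from the
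effective topos \cite{hyland}, and the mutual recursion in Lemma \ref{coding} has the same
shape as that in normalization by evaluation \cite{BS}.

\section{The system $\CZF$}

\subsection{Axioms and conventions}

$\CZF$ is the intuitionistic first order theory of $\in$ and $=$ whose axioms are
Extensionality, Pairing, Union, Infinity, Set Induction, Bounded Separation, Strong
Collection and Subset Collection. Adding Full Separation and Powerset gives $\IZF$. We use
freely that $\CZF$ proves Replacement, Exponentiation, induction and recursion on $\omega$
for arbitrary formulas, and the decidability of equality on $\omega$ (see \cite{AR}).

We write $z+1$ for $z\cup\{z\}$, and $\varphi\leftrightarrow\psi$ for
$(\varphi\to\psi)\land(\psi\to\varphi)$. Defined symbols are eliminated inside the atomic
formula where they occur, so that a negation remains a negation. We put
\[
 x\approx y\;:\equiv\;\neg\neg\,x=y .
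\]
Recall that in proving a negated statement one may replace any finite number of
assumptions $\neg\neg\chi$ by $\chi$.

\subsection{Finite types and double negation}

The finite types are generated from $0$ by $\sigma,\tau\mapsto(\sigma\to\tau)$ and are coded
by natural numbers. Let $F_0=\omega$, and let $F_{\sigma\to\tau}$ be the set of all functions
from $F_\sigma$ to $F_\tau$. Every $F_\sigma$ is inhabited, by $0$ or by a constant function.
By Exponentiation and recursion, the disjoint union
\[
 \FT=\{\langle\sigma,x\rangle:\sigma\text{ is a finite type and }x\in F_\sigma\}
\]
is a set.

\begin{lemma}[$\CZF$]\label{stable}
If $x,y\in F_\sigma$ and $x\approx y$, then $x=y$.
\end{lemma}
\begin{proof}
Use induction on the type. Equality on $\omega$ is decidable. If $f,g\in F_{\sigma\to\tau}$
and $f\approx g$, then for every $x\in F_\sigma$ we have $f(x)\approx g(x)$ and so
$f(x)=g(x)$.
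\end{proof}

Recall that $W_\sigma(x)$ says that $x\approx y$ for some $y\in F_\sigma$. Put
\[
 P_{\sigma,\tau}(f)\;:\equiv\;\forall x\,\forall y\,
 [\neg\neg\langle x,y\rangle\in f\to(W_\sigma(x)\to W_\tau(y))].
\]

\begin{lemma}\label{recursion}
For all finite types $\sigma$ and $\tau$, $\CZF$ proves the universal closures of
\begin{align}
 x\approx 0&\;\to\; W_0(x),\label{e1}\\
 x\approx z+1&\;\to\;(W_0(z)\leftrightarrow W_0(x)),\label{e2}\\
 W_0(x)&\;\to\; (x\approx 0\lor\neg\,x=0),\label{e3}\\
 \neg\neg f\in F_{\sigma\to\tau}&\;\to\;
 (W_{\sigma\to\tau}(f)\leftrightarrow P_{\sigma,\tau}(f)).\label{e4}
\end{align}
\end{lemma}
\begin{proof}
(\ref{e1}) is trivial. For (\ref{e2}), let $x\approx z+1$ and $n\in\omega$. If $z\approx n$,
then $x\approx n+1$. If $x\approx n$, then $z\approx\max(n-1,0)$, because $z+1=n$ implies
that $z$ is the predecessor of $n$. For (\ref{e3}), take $n\in\omega$ with $x\approx n$ and
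decide whether $n=0$.

For (\ref{e4}), assume $\neg\neg f\in F_{\sigma\to\tau}$. Suppose first that $f\approx g$
with $g\in F_{\sigma\to\tau}$. If $\neg\neg\langle x,y\rangle\in f$ and $x\approx x'$ with
$x'\in F_\sigma$, then $y\approx g(x')$. This proves $P_{\sigma,\tau}(f)$.

Conversely, suppose $P_{\sigma,\tau}(f)$. By Bounded Separation,
\[
 g=\{\langle x,y\rangle\in F_\sigma\times F_\tau:\neg\neg\langle x,y\rangle\in f\}
\]
is a set. If $\langle x,y\rangle$ and $\langle x,y'\rangle$ lie in $g$, then $y\approx y'$,
so $y=y'$ by Lemma \ref{stable}. Given $x\in F_\sigma$, put
$v=\bigcup\{y\in\bigcup\bigcup f:\langle x,y\rangle\in f\}$. Since $f\in F_{\sigma\to\tau}$
implies $\langle x,v\rangle\in f$, we have $\neg\neg\langle x,v\rangle\in f$. Now
$P_{\sigma,\tau}(f)$ gives $y\in F_\tau$ with $v\approx y$, and then
$\langle x,y\rangle\in g$. Thus $g\in F_{\sigma\to\tau}$. Finally, $f\in F_{\sigma\to\tau}$
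implies $f\subseteq g$ and hence $f=g$. Therefore $f\approx g$.
\end{proof}

\section{Applicative structures}

Consider a set $|\A|$ with a partial binary operation, written as juxtaposition and
associated to the left. \emph{Application terms} are built from variables and constants by
this operation. We write $t{\downarrow}$ if $t$ has a value, and $t\simeq t'$ if every value
of either term is a value of the other. Any other assertion about a term, such as $t=a$,
includes the claim that the term has a value.

\begin{definition}
An \emph{applicative structure} $\A$ consists of a set $|\A|$, a partial binary operation
on it whose graph is a set, an injection $n\mapsto\ol n$ of $\omega$ into $|\A|$, and
constants $\bk,\bs,\bp,\bp_0,\bp_1,\bd,\bs_N,\bp_N$ such that, for all
$a,b,c,a_0,a_1\in|\A|$, $m,n\in\omega$ and $i\in\{0,1\}$,
\begin{gather*}
 \bk ab=a,\qquad \bs ab{\downarrow},\qquad \bs abc\simeq ac(bc),\qquad
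 \bp_ia{\downarrow},\qquad \bp_i(\bp a_0a_1)=a_i,\\
 \bs_N\,\ol n=\ol{n+1},\qquad \bp_N\,\ol{n+1}=\ol n,\qquad
 \bd\,a\,b\,\ol m\,\ol n=\begin{cases}a&\text{if }m=n,\\ b&\text{if }m\neq n.\end{cases}
\end{gather*}
\end{definition}

These are the set models of the theory $\mathbf{APP}$ used in \cite{NR}. We count $\ol 0$
among the constants and write $(t)_i$ for $\bp_it$. We use two textbook consequences of the
axioms \cite[VI.2]{beeson}. The first is abstraction: for each term $t$ there is a term
$\lambda a.t$ which always has a value and satisfies $(\lambda a.t)a\simeq t$. The second is
the recursion theorem: for each term $t(g,a)$ there is a closed term $r$ with
$r{\downarrow}$ and $ra\simeq t(r,a)$. Recursive definitions may branch on numerals, by
using $\bd$ and delaying the two branches with a dummy abstraction.

\section{A term model containing the finite types}

\begin{proposition}[$\CZF$]\label{algebra}
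There are an applicative structure $\A$, injections $x\mapsto\ol x$ of the sets $F_\sigma$
into $|\A|$ (giving the numerals when $\sigma=0$), and elements $\fun_{\sigma,\tau}\in|\A|$,
all definable without parameters, such that for $f\in F_{\sigma\to\tau}$ and $a\in|\A|$:
\begin{itemize}
\item[(a)] $\ol f\,\ol x=\ol{f(x)}$ for all $x\in F_\sigma$;
\item[(b)] if $a\,\ol x=\ol{f(x)}$ for all $x\in F_\sigma$, then $\fun_{\sigma,\tau}\,a=\ol f$.
\end{itemize}
\end{proposition}

We read the required equations as inference rules. In $\IZF$ one could take the least
relation closed under these rules. To obtain a set in $\CZF$, we ask derivations to be
unique rather than well-founded.

\begin{proof}
A \emph{head} is an element of $\FT$ or one of the symbols $\bk$, $\bs$, $\bp$, $\bp_0$,
$\bp_1$, $\bd$, $\fun_{\sigma,\tau}$, tagged so that these cases are decidable and disjoint.
Let $|\A|$ consist of the finite formal expressions $o[a_1,\dots,a_n]$, where $o$ is a head,
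$n\geq0$, and the $a_j$ are again expressions. This is a set, by recursion on $\omega$. We
write $o$ for $o[\,]$, and $\ol x$ for $\langle\sigma,x\rangle[\,]$ when $x\in F_\sigma$.

A \emph{judgement} is a triple of expressions, written $a\cdot b\Rightarrow c$. Its
\emph{input} is $\langle a,b\rangle$. The following are the rules without premises:
\begin{align*}
 o[a_1,\dots,a_n]\cdot b&\Rightarrow o[a_1,\dots,a_n,b]
   &&\text{if } n<\ell(o),\\
 \bk[a]\cdot b&\Rightarrow a,\\
 \bp_i\cdot\bp[a_0,a_1]&\Rightarrow a_i,\\
 \bp_i\cdot b&\Rightarrow b&&\text{if $b$ is not of the form }\bp[a_0,a_1],\\
 \bd[a,b,\ol m]\cdot\ol n&\Rightarrow a&&\text{if }m=n,\\
 \bd[a,b,\ol m]\cdot\ol n&\Rightarrow b&&\text{if }m\neq n,\\
 \ol f\cdot\ol x&\Rightarrow\ol{f(x)}&&\text{if }f\in F_{\sigma\to\tau},\ x\in F_\sigma.
\end{align*}
Here $\ell(\bk)=1$, $\ell(\bs)=\ell(\bp)=2$, $\ell(\bd)=3$, and $\ell(o)=0$ for all other
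heads. There are two rules with premises, where $f\in F_{\sigma\to\tau}$:
\[
 (\mathrm S)\ \frac{a\cdot c\Rightarrow u\qquad b\cdot c\Rightarrow v\qquad u\cdot v\Rightarrow w}
 {\bs[a,b]\cdot c\Rightarrow w}
 \qquad\quad
 (\mathrm F)\ \frac{a\cdot\ol x\Rightarrow\ol{f(x)}\quad\text{for all }x\in F_\sigma}
 {\fun_{\sigma,\tau}\cdot a\Rightarrow\ol f}
\]
Index the premises of (S) by $\langle0,0\rangle,\langle0,1\rangle,\langle0,2\rangle$ and
those of (F) by the pairs $\langle\sigma,x\rangle$. These index sets are decidable subsets
of $\FT$. So we can give every instance of a rule an $\FT$-indexed family of premises, by
filling the unused places with a blank $*$. We also allow $*$ to be inferred from the family
consisting only of blanks.

A \emph{derivation} is a function $D$ which assigns a judgement or $*$ to each finite
sequence $\alpha$ of elements of $\FT$, in such a way that $D(\alpha)$ is inferred from
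$(D(\alpha i))_{i\in\FT}$. Its \emph{root} is its value at the empty sequence, and its
subderivation at $\alpha$ is given by $D_\alpha(\beta)=D(\alpha\beta)$. No well-foundedness
is required, so the derivations form a set by Exponentiation and Bounded Separation. The
only derivation with root $*$ is the constant one.

Call $D$ \emph{rigid} if, whenever $D(\alpha)$ is a judgement, $D_\alpha$ is the only
derivation whose root has the same input as $D(\alpha)$. Let $\App$ consist of the
judgements that are roots of rigid derivations. It is a set by Bounded Separation, and by
rigidity it is the graph of a partial operation on $|\A|$.

\medskip
\noindent\emph{Claim. A judgement lies in $\App$ if and only if it is the conclusion of a
rule whose non-blank premises all lie in $\App$.}
\medskip

The forward direction holds because subderivations of a rigid derivation are rigid. For
the converse, each premise is the root of exactly one rigid derivation. So no choice is
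needed to join these into a derivation $D$ of the conclusion, and rigidity of $D$ has to be
checked only at the root. Let $D'$ be any derivation whose root has the same input. The
input determines which rule is used at the root.
\begin{itemize}
\item If the rule has no premises, then the input determines the conclusion, so $D'=D$.
\item If it is (F), then corresponding premises in $D$ and $D'$ have the same input, so
 their subderivations coincide. Hence the two functions $f$ agree at every argument, and
 $D'=D$.
\item If it is (S), then the subderivations of the first two premises coincide for the same
 reason. So $u$ and $v$ are the same in $D$ and $D'$. The third premises therefore have the
 same input, their subderivations coincide, and $D'=D$.
\end{itemize}
This proves the Claim.

Take $\App$ as the graph of application, and let $\bs_N$ and $\bp_N$ be $\ol f$ for the
successor and the predecessor function $f\in F_{0\to0}$. The two directions of the Claim
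for (S) give $\bs abc\simeq ac(bc)$. The remaining axioms, as well as (a) and (b), hold
because $\App$ is closed under the other rules.
\end{proof}

\section{Realizability with truth}

We recall the definition from \cite{R05}, over an applicative structure $\A$. The class of
\emph{names} is defined inductively: $\langle x,y\rangle$ is a name if $y$ is a set of pairs
$\langle e,\gc\rangle$, where $e\in|\A|$ and $\gc$ is a name whose first component belongs
to $x$. Gothic letters range over names, and $\ga=\langle\ga^\circ,\ga^*\rangle$. For every
set $x$, the pair
\[
 x^\flat=\langle x,\emptyset\rangle
\]
is a name with $(x^\flat)^\circ=x$. If $\varphi$ has names as parameters, then
$\varphi^\circ$ is the result of replacing each parameter $\ga$ by $\ga^\circ$.

\begin{definition}\label{real}
With $e$ and $d$ ranging over $|\A|$, put
\begin{align*}
 e\Vdash\varphi\land\psi&\quad\text{iff}\quad (e)_0\Vdash\varphi\ \land\ (e)_1\Vdash\psi,\\
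 e\Vdash\varphi\lor\psi&\quad\text{iff}\quad
   [(e)_0=\ol0\land(e)_1\Vdash\varphi]\ \lor\ [(e)_0=\ol1\land(e)_1\Vdash\psi],\\
 e\Vdash\neg\varphi&\quad\text{iff}\quad \neg\varphi^\circ\ \land\ \forall d\,\neg(d\Vdash\varphi),\\
 e\Vdash\varphi\to\psi&\quad\text{iff}\quad
   (\varphi^\circ\to\psi^\circ)\ \land\ \forall d\,(d\Vdash\varphi\to ed\Vdash\psi),\\
 e\Vdash\forall x\,\varphi(x)&\quad\text{iff}\quad \forall\ga\ e\Vdash\varphi(\ga),\\
 e\Vdash\exists x\,\varphi(x)&\quad\text{iff}\quad \exists\ga\ e\Vdash\varphi(\ga).
\end{align*}
Bounded quantifiers count as separate symbols. Their clauses and the atomic ones are
\begin{align*}
 e\Vdash\forall x\in\ga\,\varphi(x)&\quad\text{iff}\quad
   \forall x\in\ga^\circ\,\varphi^\circ(x)\ \land\
   \forall\langle d,\gc\rangle\in\ga^*\ ed\Vdash\varphi(\gc),\\
 e\Vdash\exists x\in\ga\,\varphi(x)&\quad\text{iff}\quad
   \exists\gc\,[\langle(e)_0,\gc\rangle\in\ga^*\land(e)_1\Vdash\varphi(\gc)],\\
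 e\Vdash\ga\in\gb&\quad\text{iff}\quad \ga^\circ\in\gb^\circ\ \land\
   \exists\gc\,[\langle(e)_0,\gc\rangle\in\gb^*\land(e)_1\Vdash\ga=\gc],\\
 e\Vdash\ga=\gb&\quad\text{iff}\quad \ga^\circ=\gb^\circ\ \land\
   \forall\langle d,\gc\rangle\in\ga^*\ (e)_0d\Vdash\gc\in\gb\\
 &\hspace{7.2em}\land\ \forall\langle d,\gc\rangle\in\gb^*\ (e)_1d\Vdash\gc\in\ga.
\end{align*}
\end{definition}

The last four clauses enter our argument only through part (a) of the next
lemma.\footnote{In particular it does not matter that \cite{FNR} has $(ed)_i$ in place of
$(e)_id$ in the clause for equality.}

\begin{lemma}[$\CZF$]\label{truth}
{\rm(a)} If $e\Vdash\varphi$, then $\varphi^\circ$. \
{\rm(b)} If $\neg\varphi^\circ$, then $\ol0\Vdash\neg\varphi$.
\end{lemma}
\begin{proof}
(a) Use induction on $\varphi$. Truth is built into the clauses for atomic formulas, $\neg$,
$\to$ and bounded $\forall$. For $\land$, $\lor$ and both kinds of $\exists$, apply the
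induction hypothesis, noting that $\langle d,\gc\rangle\in\ga^*$ implies
$\gc^\circ\in\ga^\circ$. For unbounded $\forall$, apply it to the names $x^\flat$.

(b) If $\neg\varphi^\circ$, then $\varphi$ has no realizer, by (a).
\end{proof}

\begin{definition}\label{sv}
An extension $\T$ of $\CZF$ is \emph{self-validating} if, for every applicative structure
definable in $\CZF$ and every sentence $\theta$ provable in $\T$, there is a closed
application term $t$ such that $\T$ proves $t\Vdash\theta$ over that structure.
\end{definition}

Examples come from Rathjen's soundness theorem. It is proved for Kleene's first algebra in
\cite[Theorems 6.1 and 7.2]{R05} and \cite[Theorem 7.4]{R08}; the version for arbitrary
algebras, which has the same proof, is \cite[Theorem 4.11]{FNR}. We quote it only to
identify theories that meet the hypothesis of Theorem \ref{main}.

\begin{theorem}[Soundness]
Let $S$ be any selection from Full Separation, Powerset, the Regular Extension Axiom,
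Markov's principle, Countable Choice, Dependent Choices, Relativized Dependent Choices and
the Presentation Axiom. Then $\CZF+S$ is self-validating.
\end{theorem}

\section{Deriving the rules for finite types}

From now on $\T$ is a self-validating extension of $\CZF$, and $\A$ is the structure of
Proposition \ref{algebra}. Closed terms may contain the constants $\fun_{\sigma,\tau}$.

\begin{lemma}\label{extract}
If $\T$ proves the sentence $\forall\vec x\,[\neg\chi(\vec x)\to\theta(\vec x)]$, then there
is a closed term $r$ such that
\[
 \T\vdash\forall\vec\ga\,[\neg\chi(\vec\ga^{\,\circ})\to r\Vdash\theta(\vec\ga)].
\]
\end{lemma}
\begin{proof}
Take a closed term $t$ that provably realizes the sentence, and put $r=t\,\ol0$. Apply Lemma
\ref{truth}(b) and the clauses for $\forall$ and $\to$.
\end{proof}

The next lemma replaces the construction of names for the finite types.

\begin{lemma}\label{coding}
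For each finite type $\sigma$ there are closed terms $\enc_\sigma$ and $\dec_\sigma$ such that
$\T$ proves the following. For all $x\in F_\sigma$ and all names $\ga$ with
$\ga^\circ\approx x$:
\begin{itemize}
\item[(E)] $\enc_\sigma\,\ol x\Vdash W_\sigma(\ga)$;
\item[(D)] if $e\Vdash W_\sigma(\ga)$, then $\dec_\sigma\,e=\ol x$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on the type in the metatheory, and verify (E) and (D) in $\T$.

\emph{Type $0$.} Let $r_1$ and $r_2$ be the terms given by Lemma \ref{extract} for (\ref{e1})
and (\ref{e2}), and let $r_3$ provably realize the universal closure of (\ref{e3}). By the
recursion theorem there are closed terms with
\begin{align*}
 \enc_0\,\ol0&\simeq r_1,\\
 \enc_0\,\ol{n+1}&\simeq(r_2)_0\,(\enc_0\,\ol n),\\
 \dec_0\,e&\simeq
 \begin{cases}
  \ol0&\text{if }(r_3e)_0=\ol0,\\
  \bs_N(\dec_0((r_2)_1\,e))&\text{if }(r_3e)_0=\ol1.
 \end{cases}
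\end{align*}
We prove (E) and (D) by induction on $x\in\omega$, for all $\ga$ and $e$ at once. Note that
if $e\Vdash W_0(\ga)$, then by Lemma \ref{truth}(a) either $(r_3e)_0=\ol0$ and
$\ga^\circ\approx0$, or $(r_3e)_0=\ol1$ and $\ga^\circ\neq0$.

If $\ga^\circ\approx0$, then (E) holds by the choice of $r_1$, and (D) holds because the
second alternative is impossible.

Let $\ga^\circ\approx n+1$. Then $r_2\Vdash W_0(n^\flat)\leftrightarrow W_0(\ga)$. By the
induction hypothesis $\enc_0\,\ol n\Vdash W_0(n^\flat)$, which gives (E). If
$e\Vdash W_0(\ga)$, then $(r_2)_1e\Vdash W_0(n^\flat)$, so $\dec_0((r_2)_1e)=\ol n$ by the
induction hypothesis. This time the first alternative is impossible, so
$\dec_0\,e=\ol{n+1}$.

\emph{Type $\sigma\to\tau$.} Let $r_4$ be the term given by Lemma \ref{extract} for
(\ref{e4}), and put
\begin{align*}
 \enc_{\sigma\to\tau}&=\lambda a.\,(r_4)_1\,
   \bigl(\lambda u.\lambda d.\,\enc_\tau(a\,(\dec_\sigma d))\bigr),\\
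 \dec_{\sigma\to\tau}&=\lambda e.\,\fun_{\sigma,\tau}\,
   \bigl(\lambda b.\,\dec_\tau((r_4)_0\,e\,\ol0\,(\enc_\sigma b))\bigr).
\end{align*}
Let $f\in F_{\sigma\to\tau}$ and $\gf^\circ\approx f$. Then
$\neg\neg\,\gf^\circ\in F_{\sigma\to\tau}$, and so
\[
 r_4\Vdash W_{\sigma\to\tau}(\gf)\leftrightarrow P_{\sigma,\tau}(\gf).
\]

For (E) it suffices to show that $\lambda u.\lambda d.\,\enc_\tau(\ol f\,(\dec_\sigma d))$
realizes $P_{\sigma,\tau}(\gf)$, that is, that it realizes
\[
 \neg\neg\langle\ga,\gb\rangle\in\gf\to(W_\sigma(\ga)\to W_\tau(\gb))
\]
for all $\ga$ and $\gb$. By (\ref{e4}), $P_{\sigma,\tau}(\gf^\circ)$ is true, which is the
truth condition for the outer implication. Let $u$ realize its premise. By Lemma
\ref{truth}(a) we have $\neg\neg\langle\ga^\circ,\gb^\circ\rangle\in\gf^\circ$, so the truth
condition for the inner implication holds too. Now let $d\Vdash W_\sigma(\ga)$. By Lemma
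\ref{truth}(a) there is $x\in F_\sigma$ with $\ga^\circ\approx x$, and it follows that
$\gb^\circ\approx f(x)$. By (D) for $\sigma$ and Proposition \ref{algebra}(a),
$\ol f\,(\dec_\sigma d)=\ol{f(x)}$. By (E) for $\tau$,
$\enc_\tau\,\ol{f(x)}\Vdash W_\tau(\gb)$, as required.

For (D), let $e\Vdash W_{\sigma\to\tau}(\gf)$, so that $(r_4)_0\,e\Vdash P_{\sigma,\tau}(\gf)$.
Given $x\in F_\sigma$, instantiate the two quantifiers of $P_{\sigma,\tau}(\gf)$ with
$x^\flat$ and $f(x)^\flat$. Since $\neg\neg\langle x,f(x)\rangle\in\gf^\circ$, the first
premise is realized by $\ol0$, by Lemma \ref{truth}(b). The second is realized by
$\enc_\sigma\,\ol x$, by (E) for $\sigma$. Hence
\[
 (r_4)_0\,e\,\ol0\,(\enc_\sigma\,\ol x)\Vdash W_\tau(f(x)^\flat).
\]
By (D) for $\tau$, $\dec_\tau$ sends this realizer to $\ol{f(x)}$. As $x$ was arbitrary,
Proposition \ref{algebra}(b) gives $\dec_{\sigma\to\tau}\,e=\ol f$.
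\end{proof}

\begin{proposition}\label{witness}
Suppose $\T\vdash\forall\vec x\,[\neg\varphi(\vec x)\to\exists y\in F_\sigma\,\psi(\vec x,y)]$.
Then there is a parameter-free definition of a set $Y\subseteq F_\sigma$ such that $\T$
proves that any two elements of $Y$ are equal and that
\[
 \forall\vec x\,[\neg\varphi(\vec x)\to\exists y\in Y\,\psi(\vec x,y)].
\]
\end{proposition}
\begin{proof}
Since $y\in F_\sigma$ implies $W_\sigma(y)$, the theory $\T$ proves
\[
 \forall\vec x\,\bigl[\neg\varphi(\vec x)\to
 \exists y\,[W_\sigma(y)\land(y\in F_\sigma\land\psi(\vec x,y))]\bigr].
\]
Let $r$ be the term given by Lemma \ref{extract} for this sentence. Working in $\T$, put
\[
 Y=\{y\in F_\sigma:\dec_\sigma((r)_0)=\ol y\}.
\]
Since $|\A|$ and $\App$ are sets, $Y$ is a set by Bounded Separation, whether or not
$\dec_\sigma((r)_0)$ has a value. Any two elements of $Y$ are equal, because application is
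single-valued and $y\mapsto\ol y$ is injective.

Suppose $\neg\varphi(\vec x)$. Applying the property of $r$ to the names $\vec x^{\,\flat}$,
we obtain $\gb$ such that $(r)_0\Vdash W_\sigma(\gb)$ and, by Lemma \ref{truth}(a),
$\gb^\circ\in F_\sigma$ and $\psi(\vec x,\gb^\circ)$. By (D), $\gb^\circ\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take $Y$ from Proposition \ref{witness}, argue in $\T$, and put $y=\bigcup Y$. Whenever
$\neg\varphi(\vec x)$ holds, $Y$ is a singleton. Then $Y=\{y\}$, and so $y\in F_\sigma$ and
$\psi(\vec x,y)$. If $\exists\vec x\,\neg\varphi(\vec x)$, this gives $y\in F_\sigma$
outright.

(ii) By the decidability of $\theta$, the theory $\T$ proves
\[
 \forall\vec x\,\forall z\,\exists n\in\omega\,[n=0\leftrightarrow\theta(\vec x,z)].
\]
By the second part of (i), with a refutable sentence for $\varphi$, it proves that a single
$n$ works for all $\vec x$ and $z$. Hence
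\[
 \T\vdash\forall\vec x\,\forall z\,\theta(\vec x,z)\ \lor\
 \forall\vec x\,\forall z\,\neg\theta(\vec x,z).
\]
Moreover, $\forall z\,\theta$ is equivalent in $\T$ to $\neg\exists z\,\neg\theta$. So by
(i), $\T$ proves that there is a $y$ with
$\forall\vec x\,[\forall z\,\theta(\vec x,z)\to y\in F_\sigma\land\psi(\vec x,y)]$. Argue in
$\T$ by cases. If $\theta$ always holds, then this $y$ lies in $F_\sigma$ and is the required
witness. If $\theta$ never holds, then $\forall z\,\theta(\vec x,z)$ is false for all
$\vec x$, and any element of $F_\sigma$ will do.

(iii) Apply Proposition \ref{witness} with a refutable sentence for $\varphi$, and let
$\delta(y)$ be $y\in Y$.
\end{proof}

The rule of choice of \cite{FNR} follows from the same lemma.

\begin{corollary}
If $\T\vdash\forall x\in F_\sigma\,\exists y\in F_\tau\,\psi(x,y)$, then
$\T\vdash\exists f\in F_{\sigma\to\tau}\,\forall x\in F_\sigma\,\psi(x,f(x))$.
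\end{corollary}
\begin{proof}
The theory $\T$ proves
\[
 \forall x\,\bigl[W_\sigma(x)\to\exists y\,
 [W_\tau(y)\land(y\in F_\tau\land(x\in F_\sigma\to\psi(x,y)))]\bigr].
\]
Indeed, if $x\approx x'$ with $x'\in F_\sigma$, take $y\in F_\tau$ with $\psi(x',y)$; then
$x\in F_\sigma$ implies $x=x'$ by Lemma \ref{stable}. Let $r$ provably realize this
sentence, and argue in $\T$. For $x\in F_\sigma$ we have
$\enc_\sigma\,\ol x\Vdash W_\sigma(x^\flat)$ by (E). So by Lemma \ref{truth}(a) and (D) there
is $y\in F_\tau$ with $\psi(x,y)$ and $\dec_\tau((r(\enc_\sigma\,\ol x))_0)=\ol y$. The pairs
$\langle x,y\rangle\in F_\sigma\times F_\tau$ satisfying this equation form the required
function.
\end{proof}

\section{Open problems}

The proof depends on the bound $F_\sigma$ through Lemmas \ref{stable} and \ref{recursion}.
It therefore does not address the following two questions.

\begin{problem}[\cite{NR,FNR}]
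Let $\varphi$ be a sentence and suppose $\CZF\vdash\neg\varphi\to\exists y\,\psi(y)$, with
no bound on $y$. Does it follow that $\CZF\vdash\exists y\,(\neg\varphi\to\psi(y))$? For
theories with Full Separation, see \cite{uftring}.
\end{problem}

\begin{problem}
For which definable sets other than the $F_\sigma$ does Theorem \ref{main}(iii) hold? A
test case is $\mathcal P(\omega)$ in $\IZF$, where the analogue of Lemma \ref{stable} is
not available.
\end{problem}

\end{document}
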